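\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\vb}{\bar v}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
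\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Depth of perfectoid pure singularities]{Depth of perfectoid pure singularities and base change of divisorial sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove optimal depth bounds for divisorial sheaves on $F$-pure pairs and on their analogs in mixed characteristic. In characteristic $p$ this removes the index hypothesis from a theorem of Patakfalvi and Schwede. In mixed characteristic an index divisible by $p$ can lower the bound by one, and never by more. As an application, we obtain base change for divisorial sheaves, including relative canonical sheaves, over regular bases.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a semi-log canonical pair in characteristic zero, and let $D$ be a Weil divisor with $D\sim_{\bQ}\Delta'$ for some $0\le\Delta'\le\Delta$. Koll\'ar's local vanishing theorem \cite[Theorem 3]{Kol} says that $\cO_X(-D)$ has depth at least $\min\{3,\dim\cO_{X,x}\}$ at every point $x$ that is not the generic point of a log canonical center. Patakfalvi and Schwede \cite[Theorem 3.8]{PS} proved the counterpart for sharply $F$-pure pairs and $F$-pure centers, assuming that $rD\sim r\Delta'$ for some $r$ prime to $p$. The case of indices divisible by $p$ is raised in \cite[Question 4.29]{PST}.

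We strengthen their theorem in three ways. We allow every $r$, we replace $3$ by the optimal bound, and we allow mixed characteristic. For the last point we use the following dictionary.
\begin{itemize}
\item $F$-purity is replaced by perfectoid purity \cite{BMP}.
\item $F$-pure centers are replaced by centers of perfectoid purity \cite{Fay}.
\end{itemize}
The precise notions for pairs are given in Definitions \ref{def:split} and \ref{def:adm}. A perfectoid pure pair has a \emph{splitting dimension} $s$, which is positive exactly when the closed point is not a center. A sharply $F$-pure pair is perfectoid pure, and then $s$ is at least the dimension of its smallest $F$-pure center.

The depth bounds have the following consequence for families.

\medskip\noindent
{\bf (A special case of) Corollary \ref{cor:bc}.} (cf.\ \cite[Corollary 4.13]{PS}) {\it Let $X\to Y$ be flat and of finite type, with reduced, $S_2$, $G_1$, equidimensional fibers, where $Y$ is regular and excellent. Let $t_1,\dots,t_k$ be regular parameters at a point $y\in Y$ of residue characteristic $p$. Suppose that $(X,\Delta+\sum\Div t_j)$ is perfectoid pure at every point of $X_y$, and that $r(K_X+\Delta)$ is Cartier for some $r$ prime to $p$. Then, along $X_y$, the sheaf $\omega_{X/Y}$ is flat and commutes with every base change.}
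\medskip

For bases of characteristic $p$, Koll\'ar and Kov\'acs \cite{KK} obtained this conclusion assuming only that the fiber is $F$-pure. Corollary \ref{cor:bc} adds bases of mixed characteristic, where the index condition is necessary (Example \ref{ex:omega}). It also covers the sheaves $\cO_X(-D)$, with no index condition in characteristic $p$.

Here is the main result.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} (cf.\ \cite[Theorem 3.8]{PS}) {\it Let $R$ be a complete, reduced, $S_2$ local ring of residue characteristic $p$, and let $(R,\Delta)$ be perfectoid pure with splitting dimension $s$. Let $0\le\Delta'\le\Delta$, and let $M$ be a divisorial module with $M^{(-r)}\cong R(r\Delta')$ for some $r>0$ such that $r\Delta'$ is integral. If $R$ has characteristic $p$, or if $p\nmid r$, then
\[
\depth M\ge\min\{\dim R,\ s+2\}.
\]
In all cases, $\depth M\ge\min\{\dim R,\ s+1\}$.}
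\medskip

The version in the text locates more precisely where the weaker bound can occur. Both bounds are attained for every $p$ and every $s\ge1$ (Examples \ref{ex:two} and \ref{ex:one}). We also extend the depth bound for ideals of unions of centers.

\medskip\noindent
{\bf Theorem \ref{thm:ideal}.} (cf.\ \cite[Theorem 3.6]{PS}) {\it With $(R,\Delta)$ and $s$ as above, every proper radical compatible ideal $I$ satisfies
\[
\depth I\ge\min\{\dim R,\ s+2,\ 1+\dim R/I\}.
\]}

The proofs in \cite{PS} split $M$ off $F^e_*M$. This uses both the Frobenius map and the condition $p\nmid r$. We instead map $M$ to a perfectoid version of itself, which we resolve by perfectoidizations of finite $R$-algebras. By theorems of Hochster--Huneke and Bhatt, a given local cohomology class can be pushed onto the terms of small dimension, and there it is killed by all $p$-power roots of a single function.

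\begin{remark}
Aberbach and Enescu \cite{AE} proved $\depth R\ge s$ for $F$-pure rings. In characteristic zero, bounds of the shape $s+2$ for the structure sheaf appear in work of Alexeev and Hacon \cite{AH}. Polstra, Simpson and Tucker \cite{PoST} treat $\bQ$-Cartier divisors of arbitrary index when $(R,S)$ is $F$-pure for a nonzero reduced $\bQ$-Cartier divisor $S$. A theory of perfectoid pure pairs is developed in \cite{CFM}. We use a direct definition, which needs no $\bQ$-Cartier assumption, and we do not compare it with that of \cite{CFM}.
\end{remark}

\section{Preliminaries on perfectoid pure singularities}

\begin{notation}
Unless stated otherwise, $(R,\m)$ is a complete, reduced, $S_2$ Noetherian local ring of residue characteristic $p>0$, with $X=\Spec R$ and $d=\dim R$. Such a ring is catenary and equidimensional. The letter $q$ denotes a power of $p$.

A \emph{divisor} is a finite real combination of height one primes $P$ for which $R_P$ is regular. We write $v_P$ for the valuation of $R_P$. A \emph{divisorial module} is a finitely generated $S_2$ submodule $M$ of the total ring of fractions that is free of rank one at all primes of height at most one. The $S_2$-hull of its $j$th power is $M^{(j)}$. The modules in \cite[Theorem 3.8]{PS} are divisorial, because a fractional ideal with an invertible power is invertible.
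\end{notation}

Perfectoid rings are meant in the integral sense of \cite{BS}. In characteristic $p$ they are the perfect rings. A ring is \emph{absolutely integrally closed} if every nonconstant monic polynomial over it has a root. We use the following results.

\begin{fact}\label{fact:perfd}
Let $B$ be a perfectoid ring.
\begin{enumerate}
\item[(a)] $B$ is reduced, and $B/\sqrt{pB}$ is perfect \cite[\S2.1]{CS}.
\item[(b)] Every finite $B$-algebra $C$ has a universal map to a perfectoid ring $C_\pfd$, and this construction preserves surjections \cite[Theorems 10.11 and 7.4]{BS}. For an ideal $I$, put $I_\pfd=\ker(B\to(B/I)_\pfd)$. If generators of $I$ have compatible $p$-power roots, then $I_\pfd$ is the $p$-adic closure of the ideal generated by these roots \cite[Proposition 2.1.11]{CS}.
\item[(c)] If a map $C\to C'$ of finite $B$-algebras is surjective on spectra, then
\[
0\to C_\pfd\to C'_\pfd\to(C'\otimes_CC')_\pfd\to\cdots
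\]
is exact \cite[Proposition 8.10 and Corollary 8.11]{BS}.
\item[(d)] {\rm(Andr\'e's lemma)} There is a $p$-completely faithfully flat map from $B$ to an absolutely integrally closed perfectoid ring \cite[Theorem 7.14]{BS}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{HH}, \cite[Theorem 5.1]{Bha}}]\label{fact:plus}
Let $(A,\mathfrak n)$ be a complete Noetherian local domain of residue characteristic $p$. If $j<\dim A$, then each element of $H^j_{\mathfrak n}(A)$ maps to zero in the local cohomology of some finite extension domain.
\end{fact}

The next definition follows the splitting prime of \cite{AE} and its perfectoid version in \cite{Fay}. For an ideal $I\subseteq R$ we abbreviate $(IB)_\pfd$ to $I_\pfd$.

\begin{definition}[Compatible ideals and splitting dimension]\label{def:split}
A \emph{functional} is an $R$-linear map $\varphi:B\to R$, where $B$ is an absolutely integrally closed perfectoid $R$-algebra. Let $\Phi$ be a collection of functionals, with $B$ allowed to vary. An ideal $I$ is \emph{$\Phi$-compatible} if $\varphi(I_\pfd)\subseteq I$ for all $\varphi\in\Phi$. Put
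\[
\fp(\Phi)=\{t\in R:\ \varphi((t)_\pfd)\subseteq\m\text{ for all }\varphi\in\Phi\}.
\]
If $\fp(\Phi)\ne R$, the \emph{splitting dimension} of $\Phi$ is $s(\Phi)=\dim R/\fp(\Phi)$.
\end{definition}

Fact \ref{fact:perfd}(b) gives $(t_1,\dots,t_n)_\pfd\subseteq\sum(t_j)_\pfd+pB$. Hence $\fp(\Phi)$ is an ideal. It contains every proper compatible ideal, and $s(\Phi)\ge1$ if and only if $\m$ is not compatible. If $t\notin\fp(\Phi)$, then $\varphi(b)=1$ for some $\varphi\in\Phi$ and $b\in(t)_\pfd$.

\begin{definition}[Perfectoid pure pairs]\label{def:adm}
Let $\Delta=\sum\delta_PP\ge0$ be a divisor. For $b\in B$ put $\vb_P(b)=\sup\{k/n:b^n\in P^kB_P\}$. A functional $\varphi$ is \emph{$\Delta$-admissible} if
\[
v_P(\varphi(b))\ge\vb_P(b)+\delta_P-1
\]
for all $b\in B$ and all components $P$ of $\Delta$. Taking for $\Phi$ all $\Delta$-admissible functionals defines $\fp(R,\Delta)$, $s(R,\Delta)$ and the compatible ideals of the pair. The pair is \emph{perfectoid pure} if $\fp(R,\Delta)\neq R$. Its \emph{centers} are then the closed sets defined by compatible primes.
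\end{definition}

The inequality says that $\varphi$ has log discrepancy at most $1-\delta_P$ along $P$, in the spirit of \cite{Can}. Note that $\vb_P(bb')\ge\vb_P(b)+\vb_P(b')$ and $\vb_P(b^n)=n\vb_P(b)$.

To relate these definitions to the usual ones, recall that every pure map from $R$ to an $R$-module splits, because $R$ is complete.

\begin{lemma}\label{lem:charp}
Let $R$ have characteristic $p$, and fix $t\in R$ and $q$. Suppose that
\[
R\to R(\lfloor(p^e-1)\Delta\rfloor)^{1/p^e},\qquad 1\mapsto t^{1/q},
\]
is pure for infinitely many $e$. Then $t\notin\fp(R,\Delta)$.

In particular, pairs that are $F$-pure in the sense of \cite{HW} are perfectoid pure. If $R$ is $F$-finite and $(R,\Delta)$ is sharply $F$-pure, then $s(R,\Delta)$ is at least the dimension of the smallest $F$-pure center.
\end{lemma}

\begin{proof}
Consider the increasing union $N=\bigcup_eR(\lceil p^e\Delta\rceil-\Delta_{\rm red})^{1/p^e}$. It is an $R_{\rm perf}$-module, and along a component $P$ of $\Delta$ it is defined by the condition $v_P>-\delta_P$. Each term of the union lies in $R(\lfloor(p^{e'}-1)\Delta\rfloor)^{1/p^{e'}}$ for $e'\gg0$. So $R\to N$, $1\mapsto t^{1/q}$, is pure.

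Choose a faithfully flat, perfect, absolutely integrally closed $R_{\rm perf}$-algebra $B$. Since $N\to N\otimes_{R_{\rm perf}}B$ is pure, there is an $R$-linear map $\rho:N\otimes B\to R$ with $\rho(t^{1/q}\otimes1)=1$. Put $\varphi(b)=\rho(1\otimes b)$, so that $\varphi(t^{1/q})=1$.

For admissibility we must show that $\vb_P(b)>l-\delta_P$ implies $v_P(\varphi(b))\ge l$, for every integer $l$. Choose $a\in\bZ[1/p]$ with $\vb_P(b)>a>l-\delta_P$, and a uniformizer $\pi$ of $R_P$. As $B$ is perfect, $b\in\pi^aB_P$. As $\pi^{a-l}\in N_P$, we get $1\otimes b\in\pi^l(N\otimes B)_P$, which suffices.

Taking $t=1$ gives the statement on $F$-pure pairs. In the sharply $F$-pure case, the smallest center is defined by the splitting prime \cite{AE,BST}. If $t$ is not in that prime, then for some $q>1$ a map $R(\lceil(q-1)\Delta\rceil)^{1/q}\to R$ sends $t^{1/q}$ to $1$. Its $n$th iterate is defined on $R(\lceil(q^n-1)\Delta\rceil)^{1/q^n}$ and sends $t^{1/q+\dots+1/q^n}$ to $1$. So the first statement applies to $t$.
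\end{proof}

\begin{remark}\label{rem:compare}
Purity of a map $R\to B$ is tested on the injective hull of $R/\m$, which is $p$-power torsion. It is therefore preserved by the extension in Fact \ref{fact:perfd}(d). So for $\Delta=0$ one may use arbitrary perfectoid $B$ in Definition \ref{def:adm}, and perfectoid purity has its usual meaning \cite{BMP}.

Suppose next that $\Delta=c\Div f$ with $c\in\bZ[1/p]$, and that $\rho:B\to R$ sends $f^c$ to $1$. Again we may take $B$ absolutely integrally closed. Then $b\mapsto\rho(f^cb)$ is $\Delta$-admissible. For this it suffices to show that $\vb_P(b)>l\ge0$ implies $b\in P^lB_P$. Let $\pi\in R$ be a uniformizer at $P$. After multiplying $b$ by an element of $R\setminus P$, we have $b^n=u\pi^{an}$ with $u\in B$ and $l<a\in\bZ[1/p]$. The map $B\to B'=B[z]/(z^n-u,\pi^az-b)$ is finite, surjective on spectra, and an isomorphism after inverting $\pi$. So $B\subseteq B'_\pfd$, and the two rings have the same ideal $(\pi)_\pfd$ by \cite[Corollary 8.12]{BS}. Thus $\pi^{a-l}z\in B$ and $b\in\pi^lB$.
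\end{remark}

The rest of this section constructs exact complexes of perfectoid rings.

\begin{setting}[Cells and correspondences]\label{set:cells}
Fix a root of unity $\zeta\in\overline{\bQ}_p$. The ring $\Lambda=\bZ_p[\zeta]$ is a discrete valuation ring, and $X'=\Spec(R\otimes_{\bZ_p}\Lambda)$ is finite and flat over $X$. Let $B$ be an absolutely integrally closed perfectoid $R$-algebra, and choose a $\bZ_p$-algebra map $\Lambda\to B$. For $Y$ finite over $X'$ put
\[
B(Y)=\big(B\otimes_{\cO(X')}\cO(Y)\big)_\pfd .
\]
For a geometric point $x$ of $X'$, let $Y(x)$ be the finite set of its lifts to $Y$. Let $\Lambda_x$ be the image of $\Lambda$ in the field of $x$, which is either $\Lambda$ or its residue field. Let $Y[x]$ be the free $\Lambda_x$-module on $Y(x)$.

A \emph{cell} is an integral scheme finite over $X'$. Its \emph{support} is its image in $X$, and a \emph{cover} of it is a cell mapping onto it. Let $Y$ and $Y'$ be finite disjoint unions of cells. A \emph{correspondence} $\gamma:Y'\dashrightarrow Y$ assigns to each cell $C$ of $Y'$ a formal $\Lambda$-linear combination of $X'$-morphisms $C\to Y$. It induces maps
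\[
\gamma_x:Y'[x]\to Y[x],\qquad\gamma^*:\cO(Y)\to\cO(Y'),\qquad\gamma^*:B(Y)\to B(Y'),
\]
compatibly with composition. A morphism from a cell $C$ is determined by its value at a geometric generic point. Hence the $C$-component of $\gamma^*$ is determined by the value of $\gamma_x$ at such a point. Replacing a cell of $Y'$ by a cover does not change the image of any $\gamma_x$.
\end{setting}

We will use the following spreading out statement.

\begin{itemize}
\item[$(*)$] Let $Y$ be finite over $X'$, and let $V\subseteq X'$ be closed and nonempty. There are a nonempty irreducible set $S=V\cap D(g)$, a cell $C$ with image $\overline S$, and a finite group $\Gamma$ of $X'$-automorphisms of $C$ with these properties. Either $p=0$ on $C$, or $p$ divides $g$. For every geometric point $x$ of $S$, the group $\Gamma$ acts simply transitively on $C(x)$, and evaluation at any point of $C(x)$ is a bijection $\Hom_{X'}(C,Y)\to Y(x)$.
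\end{itemize}

To see this, take a generic point $z$ of $V$ and a finite normal extension $K'$ of $k(z)$ containing the residue fields of $Y$ over $z$. Let $C$ be the normalization of $\overline{\{z\}}$ in $K'$, and let $\Gamma=\operatorname{Aut}(K'/k(z))$. The assertions about $x$ hold over $z$, and so on a neighborhood of $z$ by constructibility.

\begin{lemma}\label{lem:resolve}
For every correspondence $Y_1\dashrightarrow Y_0$ there is a correspondence $Y_2\dashrightarrow Y_1$ such that $Y_2[x]\to Y_1[x]\to Y_0[x]$ is exact for all $x$.
\end{lemma}

\begin{proof}
Apply $(*)$ to $Y_0\sqcup Y_1$ and $V=X'$. Generators of the kernel at a geometric generic point of $S$ are linear combinations of morphisms $C\to Y_1$. Take one copy of $C$ for each generator. The resulting correspondence composes to zero with the given one at all points, and its image is the whole kernel over $S$. Repeat with $V\setminus S$ in place of $V$. The process stops because $X'$ is Noetherian.
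\end{proof}

\begin{lemma}\label{lem:exact}
Let $Y_2\dashrightarrow Y_1\dashrightarrow Y_0$ be correspondences. Suppose that for all $x$ the sequence $Y_2[x]\to Y_1[x]\to Y_0[x]$ is exact, and that its last map has $\Lambda_x$-free cokernel. Then $B(Y_0)\to B(Y_1)\to B(Y_2)$ is exact.
\end{lemma}

\begin{proof}
We prove exactness of $B(Y_\bullet\times_{X'}V)$ by Noetherian induction on reduced closed subschemes $V\subseteq X'$. Take $S$, $C$, $\Gamma$ from $(*)$ for $Y_0\sqcup Y_1\sqcup Y_2$, and put
\[
N(Y)=\ker\big(B(Y\times V)\to B(Y\times(V\setminus S))\big).
\]
The map here is surjective by Fact \ref{fact:perfd}(b). So it suffices to show that $N(Y_\bullet)$ is exact.

By Fact \ref{fact:perfd}(c), the augmented \v Cech complex of $N$ is exact for every finite surjection. Also $N(Y)=0$ if $Y$ has no points over $S$, and $N$ turns finite disjoint unions into products. It follows that the \v Cech complex is exact whenever $Y'\to Y$ is surjective over $S$: restrict to $V$ and add $Y\times(V\setminus S)$ to $Y'$. If $Y'\to Y$ is bijective on geometric points over $S$, then $N(Y)=N(Y')$. Indeed, the diagonal is then surjective over $S$, so the two maps $N(Y')\to N(Y'\times_YY')$ agree.

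Put $N'=N(C)$, and let $\Lambda_C$ be the image of $\Lambda$ in $\cO(C)$. Applying these remarks to $C\to C/H$ and to $Y_n\times C\to Y_n$ gives
\begin{equation}\label{eq:galois}
H^j(H,N')=0\quad(j>0,\ H\subseteq\Gamma),\qquad N(Y_n)=\Hom_{\Lambda_C}(L_n,N')^\Gamma .
\end{equation}
Here $L_n$ is the free $\Lambda_C$-module on $\Hom_{X'}(C,Y_n)$. The second identification is compatible with correspondences, and $L_\bullet\cong Y_\bullet[x]$ for $x$ in $S$. Thus $L_\bullet$ is exact, and all its kernels, images and cokernels are $\Lambda_C$-free. It remains to show that
\[
H^1(\Gamma,\Hom_{\Lambda_C}(L,N'))=0
\]
for every $\Lambda_C[\Gamma]$-module $L$ that is finite free over $\Lambda_C$.

We use Nakayama's argument on cohomological triviality. We may replace $\Gamma$ by a Sylow $p$-subgroup. Let $\varpi$ be a uniformizer of $\Lambda$. Then $L/\varpi L$ has a filtration whose quotients are trivial representations. If $\Lambda_C$ is a field, \eqref{eq:galois} finishes the proof.

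Otherwise $p\mid g$, so $N'\subseteq\sqrt{pB(C)}$. Since $B(C)$ is reduced, $N'$ has no $p$-torsion. By \eqref{eq:galois}, $N'/\varpi N'$ has no higher cohomology, and by the filtration neither does $\Hom(L,N'/\varpi N')$. So $\varpi$ acts surjectively on $H^1(\Gamma,\Hom(L,N'))$. This group is killed by $|\Gamma|$, hence it is zero.
\end{proof}

\section{Depth and perfectoid pure singularities}

Both depth theorems come from one annihilation statement, which assumes no purity.

\begin{setting}\label{set:T}
In Setting \ref{set:cells}, let $T$ be finite over $X'$, let $\sigma$ be an $X'$-automorphism of $T$, and let $W\subseteq X$ be closed. Assume the following.
\begin{enumerate}
\item[(i)] $\depth_{R_Q}\cO(T)_Q\ge\min\{2,\hgt Q\}$ for all $Q\in X$.
\item[(ii)] Each $T(x)$ is a single $\sigma$-orbit, say of cardinality $n(x)\geq 1$.
\item[(iii)] If $x$ does not lie over $W$, then $\zeta^{n(x)}-1$ is zero or a unit in $\Lambda_x$.
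\end{enumerate}
Let $T_W$ be the reduced preimage of $W$, and put
\[
\cM=\{u\in\cO(T):\sigma^*u=\zeta u,\ u|_{T_W}=0\},\qquad
\cM_B=\{u\in B(T):\sigma^*u=\zeta u,\ u|_{T_W}=0\}.
\]
\end{setting}

\begin{proposition}\label{prop:key}
Let $Z\subseteq X$ be closed and irreducible of dimension $s$, and let $i<d$. Assume that $i\le s$, or that $i=s+1$ and $Z$ is not an irreducible component of $W$. Then for each $\eta\in H^i_\m(\cM)$ there is $t\in R$, not vanishing identically on $Z$, such that $(t)_\pfd$ annihilates the image of $\eta$ in $H^i_\m(\cM_B)$ for every $B$.
\end{proposition}

\begin{proof}
By (i) we may assume $i\ge1$. Let $(\check C^\bullet(-),\partial)$ be the \v Cech complex on generators of $\m$ that computes local cohomology. Represent $\eta$ by $z\in\check C^i(\cM)$. Call a cell \emph{large} if its support contains $Z$, and \emph{small} otherwise. An $X'$-morphism sends a large cell into a large cell.

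\medskip\noindent{\bf Step 1: a presentation of $\cM_B$.}
By (i), all components of $T$ have dimension $d>i$. Fact \ref{fact:plus} gives a surjection $\gamma_0:Y_0\to T$ from a disjoint union of $d$-dimensional cells, and a cochain $c_0\in\check C^{i-1}(\cO(Y_0))$, with $\gamma_0^*z=\partial c_0$.

Let $Y_1$ be the disjoint union of the reduced irreducible components of the following three schemes, and define $\gamma_1:Y_1\dashrightarrow Y_0$ on them as indicated:
\begin{enumerate}
\item[(a)] $Y_0\times_TY_0$, with ${\rm pr}_1-{\rm pr}_2$;
\item[(b)] $\{(y,y'):\gamma_0(y)=\sigma\gamma_0(y')\}$, with ${\rm pr}_1-\zeta\,{\rm pr}_2$;
\item[(c)] $Y_0\times_XW$, with the inclusion.
\end{enumerate}
Then $\gamma_1^*\gamma_0^*$ kills $\cM$, and Fact \ref{fact:perfd}(c) identifies $\cM_B$ with the kernel of $B(Y_0)\to B(Y_1)$. The cokernel of $Y_1[x]\to Y_0[x]$ is zero over $W$ and is $\Lambda_x/(\zeta^{n(x)}-1)$ elsewhere. By (iii) it is always free.

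\medskip\noindent{\bf Step 2: the relations over $Z$ are redundant when $i=s+1$.}
Assume $i=s+1$. Let $Y_1^+$ be the union of the cells of $Y_1$ whose support strictly contains $Z$. Let $x$ be a geometric point of $X'$ over the generic point of $Z$. We claim that $Y_1^+[x]$ and $Y_1[x]$ have the same image in $Y_0[x]$.

For relations of type (a), fix a point of $T(x)$ and let $U$ be the strict localization of $T$ there. Since $Z$ has codimension $d-s\ge2$, the scheme $U$ has depth at least $2$. Its punctured spectrum is therefore connected \cite{Har}. The scheme $Y_0\times_TU$ is a disjoint union of local schemes $U_y$, indexed by the points $y\in Y_0(x)$ over the fixed point. Each $U_y$ has positive dimension, and their images are closed sets covering $U$. So any two indices are joined by a chain in which consecutive images share a non-closed point.

If the images of $U_y$ and $U_{y'}$ share such a point, then $Y_0\times_TY_0$ has positive local dimension at $(y,y')$. Hence $(y,y')$ lies on a cell of $Y_1^+$. This gives all relations of type (a).

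For type (b), the map ${\rm pr}_2$ is finite and surjective. So each $y'\in Y_0(x)$ is the second coordinate of a point on a $d$-dimensional cell of type (b). Two relations with the same $y'$ differ by a relation of type (a).

Type (c) occurs only if $Z\subseteq W$, and then a component of $W$ strictly contains $Z$. Going down for $X'\to X$, followed by lying over and going up for $Y_0\to X'$, gives a point of $Y_0(x)$ on a cell of type (c) in $Y_1^+$. By (ii), this point generates $Y_0[x]$ modulo the relations (a) and (b). The claim follows.

\medskip\noindent{\bf Step 3: moving the class to small cells.}
For $1\le n\le i$ we construct $\gamma_n:Y_n\dashrightarrow Y_{n-1}$ and $c_n\in\check C^{i-n-1}(\cO(Y_n))$ such that
\begin{equation}\label{eq:zigzag}
\gamma_n^*c_{n-1}=\partial c_n\quad\text{on every large cell of }Y_n.
\end{equation}
For $n=1$ start from the correspondence of Step 1. For $n\ge2$ apply Lemma \ref{lem:resolve} to $\gamma_{n-1}$. On small cells put $c_n=0$.

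On a large cell $C$, the cochain $\gamma_n^*c_{n-1}$ is a cocycle of degree $i-n$. This follows from the previous stage, since $C$ maps only to large cells and $\gamma_n^*\gamma_{n-1}^*=0$ (on $\cM$, if $n=1$). If $\dim C>i-n$, then by Fact \ref{fact:plus} the cocycle becomes a coboundary after we replace $C$ by a cover. This defines $c_n$ on $C$.

Since $\dim C\ge s$, the only remaining case is that $n=1$, $i=s+1$, and $C$ has support $Z$. Then $c_1$ is already defined on $Y_1^+$. By Step 2, the value of $\gamma_1$ at a geometric generic point of $C$ is the image of a linear combination of geometric points of $Y_1^+$. After replacing $C$ by its normalization in a finite field extension, these points extend to morphisms $C\to Y_1^+$. We obtain a correspondence $h:C\dashrightarrow Y_1^+$ such that $h^*\gamma_1^*$ is the $C$-component of $\gamma_1^*$. Put $c_1|_C=h^*c_1$. This completes the construction.

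\medskip\noindent{\bf Step 4: annihilation.}
Choose $t\in R$ vanishing on the finitely many small cells of $Y_1,\dots,Y_i$, but not on $Z$. No choice so far depends on $B$. An element $b\in(t)_\pfd$ maps to zero in $B(C)$ for every small cell $C$. So \eqref{eq:zigzag} gives
\[
\gamma_0^*(bz)=\partial(bc_0),\qquad\gamma_n^*(bc_{n-1})=\partial(bc_n)\quad(1\le n\le i)
\]
in the complexes $\check C^\bullet(B(Y_n))$. By Step 1 and Lemma \ref{lem:exact}, the sequence
\[
0\to\cM_B\to B(Y_0)\to B(Y_1)\to\dots\to B(Y_i)
\]
is exact. The lemma applies because, for $n\ge2$, the cokernel of $Y_n[x]\to Y_{n-1}[x]$ embeds in $Y_{n-2}[x]$ and so is free. Each functor $\check C^j$ preserves exactness.

We show by descending induction that $bc_n=\gamma_n^*u_n+\partial w_n$ for some cochains $u_n$ and $w_n$, where $u_0$ has coefficients in $\cM_B$. This holds for $n=i$, since $c_i=0$. If it holds for some $n\ge1$, then $\gamma_n^*(bc_{n-1}-\partial u_n)=0$, and exactness gives it for $n-1$. At $n=0$ we obtain $bz=\partial u_0$ in $\check C^i(\cM_B)$.
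\end{proof}

The case of ideals needs no cyclic cover, so we treat it first.

\begin{theorem}[{cf.\ \cite[Theorem 3.6]{PS}}]\label{thm:ideal}
Let $\Phi$ be a collection of functionals with $\fp(\Phi)\ne R$, and let $I\ne R$ be a radical $\Phi$-compatible ideal. Then
\[
\depth I\ge\min\{d,\ s(\Phi)+2,\ 1+\dim R/I\}.
\]
\end{theorem}

\begin{proof}
Take $\zeta=1$, $T=X$ and $W=V(I)$ in Setting \ref{set:T}. Then $\cM=I$ and $\cM_B=I_\pfd$. Let $Z$ be a component of $V(\fp(\Phi))$ of dimension $s=s(\Phi)$.

Every minimal prime $Q$ of $I$ is compatible. Indeed, choose $h\notin Q$ with $hQ\subseteq I$. The ring $B/I_\pfd$ is reduced and $p$-adically separated, so $hQ_\pfd\subseteq I_\pfd$. Hence $h\varphi(Q_\pfd)\subseteq Q$ for all $\varphi\in\Phi$. It follows that every component of $W$ contains $Z$.

Let $i$ be smaller than the stated bound. If $i=s+1$, then $\dim W>s$, so $Z$ is not a component of $W$. Given $\eta\in H^i_\m(I)$, Proposition \ref{prop:key} therefore provides an element $t$, and $t\notin\fp(\Phi)$. Choose $\varphi\in\Phi$ and $b\in(t)_\pfd$ with $\varphi(b)=1$. The composition $I\xrightarrow{b}I_\pfd\xrightarrow{\varphi}I$ is the identity and kills $\eta$. So $\eta=0$.
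\end{proof}

We now prove the main theorem.

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{PS}, \cite[Theorem 3(1)]{Kol}}]\label{thm:main}
Let $(R,\Delta)$ be perfectoid pure, and put $s=s(R,\Delta)$. Let $0\le\Delta'\le\Delta$, and let $M$ be a divisorial module with $M^{(-r)}\cong R(r\Delta')$ for some $r>0$ such that $r\Delta'$ is integral. Then
\[
\depth M\ge\min\{d,\ s+1\}.
\]
Let $E$ be the set of points of $X\setminus\Supp\Delta'$ of residue characteristic zero at which the Cartier index of $M$ is a power of $p$ greater than $1$. If some $s$-dimensional component of $V(\fp(R,\Delta))$ has its generic point outside $E$, then
\[
\depth M\ge\min\{d,\ s+2\}.
\]
In particular, the second bound holds if $pR=0$ or $p\nmid r$.
\end{theorem}

\begin{proof}
Replacing $r$ by a multiple does not change $E$, so assume $r\ge2$. Let $\zeta$ be a primitive $r$th root of unity.

\medskip\noindent{\bf Step 1: the cyclic cover.}
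The map $M^{(r)}\cong R(-r\Delta')\subseteq R$ makes $A=\bigoplus_{j=0}^{r-1}M^{(j)}$ a $\bZ/r$-graded $R$-algebra. Put $T=\Spec(A\otimes_{\bZ_p}\Lambda)$, let $\sigma^*$ act by $\zeta^j$ in degree $j$, and put $W=\Supp\Delta'\cup\overline E$. We check the conditions of Setting \ref{set:T}.

Condition (i) holds because each $M^{(j)}$ is divisorial. The group scheme $\mu_r$ acts on each geometric fiber of $T$, and only constants are invariant. Idempotents are fixed by the infinitesimal part of $\mu_r$, so the points of $\mu_r$ act transitively on the fiber. They are generated by the image of $\zeta$, which gives (ii).

Condition (iii) is automatic in characteristic $p$. Let $x$ have characteristic zero and not lie over $W$, and let $k\mid r$ be the Cartier index of $M$ at its image in $X$. If $k\mid j$, a local generator of $A_j$ is a unit of $A$ near $x$. If $k\nmid j$ and $u\in A_j$, then $u^r\in R$ vanishes at $x$, since otherwise $u$ would generate $A_j$ there. So the stabilizers on $T(x)$ are $\mu_k$, and $\zeta^{n(x)}=\zeta^{r/k}$ has order $k$. Since $x$ is not over $E$, either $k=1$ or $k$ is not a power of $p$. This gives (iii).

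For $u\in M$, the same argument shows that $u^r\in R(-r\Delta')$ vanishes on $E$. So $u^r$ vanishes on $W$, and $M\subseteq\cM$.

\medskip\noindent{\bf Step 2: a map back to $M$.}
Let $\varphi:B\to R$ be $\Delta$-admissible. By (ii) and Fact \ref{fact:perfd}(c), the $\sigma$-invariants of $B(T)$ are $B$. So if $b\in B(T)$ satisfies $\sigma^*b=\zeta b$ and $w\in M^{(r-1)}$, then $b^r$ and $bw$ lie in $B$. We claim that
\begin{equation}\label{eq:claim}
\varphi(bw)\in R(-r\Delta')\qquad\text{for all }b\in\cM_B,\ w\in M^{(r-1)}.
\end{equation}

Let $P$ be a component of $\Delta'$, with coefficient $\delta'$. The $r$th power of $w$ in $A$ lies in $R(-(r-1)r\Delta')$. Hence, whenever $\sigma^*b=\zeta b$,
\begin{equation}\label{eq:order}
\vb_P(bw)\ge\tfrac1r\vb_P(b^r)+(r-1)\delta'.
\end{equation}
Since $\delta'\le\delta_P$ and $r\delta'$ is an integer, admissibility gives, for $\beta\in B$,
\begin{equation}\label{eq:strict}
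\vb_P(\beta)>(r-1)\delta'\ \Longrightarrow\ \varphi(\beta)\in P^{(r\delta')}.
\end{equation}
Now let $b\in\cM_B$. As $V(P)\subseteq W$, the element $b$ maps to zero in $B(T\times_XV(P))$.

\smallskip
\emph{Case 1: $p\in P$.} By Fact \ref{fact:perfd}(c) we have $b^r\in P_\pfd$, and $P_\pfd\subseteq\sqrt{PB}$ by Fact \ref{fact:perfd}(b). Thus $\vb_P(b^r)>0$. Now \eqref{eq:order} and \eqref{eq:strict} give $\varphi(bw)\in P^{(r\delta')}$.

\smallskip
\emph{Case 2: $p\notin P$.} Then $r\notin P$. Choose generators $f_j$ of $P$ and compatible roots of them in $B$. For each $n$, Fact \ref{fact:perfd}(b) lets us write $b=\sum f_j^{1/q}b_j+p^nb'$ in $B(T)$. Applying $\sum_{l=0}^{r-1}\zeta^{-l}(\sigma^*)^l$ gives
\[
rb=\sum f_j^{1/q}\tilde b_j+p^n\tilde b',
\]
where $\sigma^*$ acts on $\tilde b_j$ and $\tilde b'$ by $\zeta$. Since $\vb_P(f_j^{1/q})>0$, \eqref{eq:order} and \eqref{eq:strict} give $r\varphi(bw)\in P^{(r\delta')}+p^nR$. By Krull's intersection theorem, $r\varphi(bw)\in P^{(r\delta')}$. Hence $\varphi(bw)\in P^{(r\delta')}$.

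\smallskip
This proves \eqref{eq:claim}. We therefore have an $R$-linear map
\[
\psi:\cM_B\to\Hom_R\big(M^{(r-1)},R(-r\Delta')\big)\cong M,\qquad b\mapsto\big(w\mapsto\varphi(bw)\big).
\]
It satisfies $\psi(\beta u)=\varphi(\beta)u$ for $\beta\in B$ and $u\in M$.

\medskip\noindent{\bf Step 3: vanishing.}
Let $Z$ be an $s$-dimensional component of $V(\fp(R,\Delta))$, and let $i<d$. Suppose that $i\le s$, or that $i=s+1$ and the generic point of $Z$ is not in $E$.

In the second case $Z$ has codimension at least two, so it is not a component of $\Supp\Delta'$. The set $E$ is constructible, so it contains the generic points of $\overline E$. Hence $Z$ is not a component of $W$, and Proposition \ref{prop:key} applies in both cases.

Let $\eta\in H^i_\m(M)$, and let $t$ be given by the proposition for the image of $\eta$ in $H^i_\m(\cM)$. Then $t\notin\fp(R,\Delta)$. Choose an admissible $\varphi$ and $\beta\in(t)_\pfd$ with $\varphi(\beta)=1$. The composition
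\[
M\to\cM_B\xrightarrow{\ \beta\ }\cM_B\xrightarrow{\ \psi\ }M
\]
is the identity and kills $\eta$. So $H^i_\m(M)=0$.
\end{proof}

\begin{corollary}\label{cor:charp}
Let $R$ be an $F$-finite $S_2$ local ring, not necessarily complete. Suppose that $(R,\Delta)$ is sharply $F$-pure and that the closed point is not an $F$-pure center. Let $\Delta'$, $r$ and $M$ be as in Theorem \ref{thm:main}, with $r$ arbitrary. Then $\depth M\ge\min\{3,\dim R\}$.
\end{corollary}

\begin{proof}
Since $R$ is excellent, the hypotheses pass to the completion. There $s\ge1$ by Lemma \ref{lem:charp}, and $E$ is empty.
\end{proof}

\section{Applications}

We first give two lower bounds for the splitting dimension. We then deduce base change and show that the depth bounds are optimal.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:drop}
Let $t\in\m$ be a nonzerodivisor such that $R$ is regular at the minimal primes of $t$, and let $\Delta\ge0$. If $(R,\Delta+\Div t)$ is perfectoid pure, then so is $(R,\Delta)$, and
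\[
s(R,\Delta)\ge s(R,\Delta+\Div t)+1.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $(\Delta+\Div t)$-admissible, and choose compatible roots of $t$ in $B$. For $a\in\bZ[1/p]$ with $0<a\le1$, put $\varphi_a(b)=\varphi(t^ab)/t$. Along each component $P$ of $\Delta+\Div t$ we have
\[
v_P(\varphi_a(b))\ge\vb_P(b)+\delta_P-1+av_P(t).
\]
The right side exceeds $-1$ if $t\in P$. Since $R$ is $S_2$, the map $\varphi_a$ takes values in $R$, and it is $\Delta$-admissible. Let $\Phi$ be the collection of all $\varphi_a$. As $\varphi_1=\varphi$,
\[
\fp(R,\Delta)\subseteq\fp(\Phi)\subseteq\fp(R,\Delta+\Div t).
\]
The last ideal contains $t$, because $v_P(\varphi(t^{1/q}b))>0$ at a minimal prime $P$ of $t$.

It remains to show that $t$ is a nonzerodivisor modulo $\fp(\Phi)$. If $tu\in\fp(\Phi)$, then for $q\gg0$
\[
\varphi_a(u^{1/q}b)=\varphi_{a-1/q}(t^{1/q}u^{1/q}b)\in\m .
\]
Hence $u\in\fp(\Phi)$.
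\end{proof}

\begin{lemma}\label{lem:SR}
Let $A$ be a complete regular local ring of residue characteristic $p$. Suppose that $R=A[[x_1,\dots,x_n]]/I$, where $I$ is generated by squarefree monomials. Then $R$ is perfectoid pure and $s(R,0)\ge\dim A$.
\end{lemma}

\begin{proof}
Let $t\in R$ have constant term $t_0\ne0$. We show that $t\notin\fp(R,0)$.

The $p$-adic completion $A_\infty$ of an absolute integral closure $A^+$ is perfectoid and flat over $A$; see \cite{HH} and \cite[\S5]{Bha}. A real valuation of $A^+$ centered over $\m_A$ shows that $t_0^{1/q}\notin\m_AA_\infty$ for $q\gg0$. By flatness, the map $A\to A_\infty$, $1\mapsto t_0^{1/q}$, is pure. Choose $\rho:A_\infty\to A$ with $\rho(t_0^{1/q})=1$.

Let $B$ be the $(p,x_1,\dots,x_n)$-adic completion of $A_\infty[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]/I^{1/p^\infty}$. It is a perfectoid $R$-algebra \cite[Proposition 2.1.11]{CS}. Define $\varphi:B\to R$ by applying $\rho$ to the coefficients and discarding the monomials with a nonintegral exponent. Let $J$ be the kernel of the constant term map $B\to A_\infty$, so that $\varphi(J)\subseteq\m$.

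The $p$-completed tensor product of $B/(t)_\pfd$ and $B/J$ over $B$ is perfectoid by the same reference. It is therefore reduced, and $t_0$ vanishes in it. Thus $t_0^{1/q}\in(t)_\pfd+J+pB$. So $\varphi((t)_\pfd)=R$, and Remark \ref{rem:compare} finishes the proof.
\end{proof}

\subsection{Consequences}

For a pair on a reduced, excellent, $S_2$ scheme, we define perfectoid purity and the splitting dimension at a point of residue characteristic $p$ using the completed local ring.

\begin{corollary}[{cf.\ \cite[Corollary 4.13]{PS}}]\label{cor:bc}
Let $X\to Y$ be flat and of finite type, with reduced, $S_2$, equidimensional fibers, where $Y$ is regular and excellent. Let $t_1,\dots,t_k$ be regular parameters at a point $y\in Y$ of residue characteristic $p$, and let $0\le\Delta'\le\Delta$ be divisors on $X$. Assume that one of the following holds at each point of $X_y$:
\begin{enumerate}
\item[(a)] $(X,\Delta)$ is perfectoid pure with splitting dimension at least $k$;
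\item[(b)] $(X,\Delta+\sum\Div t_j)$ is perfectoid pure.
\end{enumerate}
Let $r>0$, and assume that $p\cO_Y=0$ or $p\nmid r$. If $r\Delta'$ is integral and $M$ is a divisorial sheaf with $M^{(-r)}\cong\cO_X(r\Delta')$ locally, then $M$ is flat over $Y$ along $X_y$, and $M|_{X_y}$ is $S_2$.

In particular, if the fibers are $G_1$ and $r(K_X+\Delta)$ is Cartier, then along $X_y$ the sheaf $\omega_{X/Y}$ is flat and commutes with every base change.
\end{corollary}

\begin{proof}
Each $V(t_j)\subseteq X$ is reduced, so $X$ is regular at its generic points. By Lemma \ref{lem:drop}, (b) implies (a). Theorem \ref{thm:main} then gives
\[
\depth M_x\ge k+\min\{2,\dim\cO_{X_y,x}\}\qquad\text{for all }x\in X_y .
\]
The grade of $(t_1,\dots,t_k)$ on $M_x$ is the minimum of the depths at the primes containing this ideal, so it is at least $k$. Hence $t_1,\dots,t_k$ is an $M_x$-regular sequence. The local criterion gives flatness, and the displayed inequality shows that $M|_{X_y}$ is $S_2$.

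For the last statement, take $\Delta'=\Delta$ and $M=\omega_{X/Y}$. The map $\omega_{X/Y}|_{X_y}\to\omega_{X_y}$ is an isomorphism on the Gorenstein locus. Both sheaves are $S_2$, so it is an isomorphism. Locally, $\omega_{X/Y}$ is a sheaf $\mathcal{E}xt^c(\cO_X,\cO_{\mathbb A^N_Y})$. By the exchange theorem \cite[Theorem 1.9]{AK}, such a sheaf commutes with every base change at any point where its base change map to the fiber is surjective.
\end{proof}

In the following examples $\Delta=\Delta'=0$.

\begin{example}[The bound $s+2$ is optimal]\label{ex:two}
Let $A$ be a complete regular local ring of dimension $a$, of characteristic $p$ or of mixed characteristic. Let $R$ be the completed Stanley--Reisner ring over $A$ of a triangulation of $S^1\times S^c$, with $c\ge1$. By Hochster's formula \cite[\S5.3]{BH}, the ring $R$ is $S_2$, of dimension $a+c+2$ and depth $a+2$. Lemma \ref{lem:SR} gives $s\ge a$. Theorem \ref{thm:main} for $M=R$ then gives $s=a$, so $\depth R=s+2<d$.
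\end{example}

\begin{example}[The bound $s+1$ is optimal]\label{ex:one}
Let $\zeta$ be a primitive $p$th root of unity and let $a\ge1$. Put $A=\bZ_p[\zeta][[u_2,\dots,u_a]]$ and $R=A[[x,y,z]]/(xyz)$, so that $d=a+2$. Define $M$ by the exact sequence
\[
0\to M\to A[[x,y]]\oplus A[[y,z]]\oplus A[[z,x]]\xrightarrow{\ \theta\ }A[[y]]\oplus A[[z]]\oplus A[[x]]\to A/(\zeta-1)\to0,
\]
where
\[
\theta(f,g,h)=\big(f|_{x=0}-g|_{z=0},\ \ g|_{y=0}-h|_{x=0},\ \ h|_{z=0}-\zeta f|_{y=0}\big).
\]
The three terms after $M$ are Cohen--Macaulay of dimensions $a+2$, $a+1$ and $a-1$. So $M$ is $S_2$ and has depth $a+1$.

Away from $V(x,y,z)$, the module $M$ is the line bundle obtained by gluing trivial bundles on the three components with the constants $1,1,\zeta$. Hence $M$ is divisorial and $M^{(p)}\cong R$. Lemma \ref{lem:SR} and Theorem \ref{thm:main} give $s=a$, so $\depth M=s+1<d$.

For $a=1$, the ring $R$ is a Gorenstein threefold whose closed point is not a center, and $M$ is not $S_3$. So Corollary \ref{cor:charp} does not extend unchanged to mixed characteristic.
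\end{example}

\begin{example}[The index condition for $\omega_{X/Y}$]\label{ex:omega}
Consider Reisner's example: $X$ is the Stanley--Reisner scheme over $Y=\Spec\bZ_2$ of a triangulation of $\mathbb{RP}^2$. Its fibers are reduced and $S_2$, and they are Gorenstein away from the vertex. Away from the vertex section, $\omega_{X/Y}$ is the line bundle given by the orientation character, so $2K_X\sim0$. The completed local rings along the closed fiber have the form in Lemma \ref{lem:SR} with $\dim A\ge1$. Thus condition (a) of Corollary \ref{cor:bc} holds.

The canonical module of a fiber is free at the vertex exactly when $\mathbb{RP}^2$ is orientable over the ground field \cite{Gra}. It is therefore free on the closed fiber and not free on the generic fiber. If $\omega_{X/Y}$ commuted with base change, Nakayama's lemma would make it cyclic, hence free, at the closed vertex, and so also at the generic vertex. Therefore base change fails.
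\end{example}

\begin{remark}
In the situation of \cite[Corollary 4.13]{PS}, condition (b) of Corollary \ref{cor:bc} follows from the hypothesis on the fibers, by $F$-adjunction and Lemma \ref{lem:charp}. In mixed characteristic our hypothesis concerns the total space. We do not claim that it follows from $F$-purity of the fiber.
\end{remark}

\end{document}
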